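\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\dy}{\mathcal{D}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\gl}{\operatorname{gl}}

\begin{document}

\title[Dominating measures and the dual of $JT$]{Dominating measures and the dual of the James tree space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dual of the James tree space has cotype $2$ and the
Gordon--Lewis property. The proof dominates each vector by a measure on
the tree and decomposes it by averaging towards the root. The same
decomposition shows that James tree spaces, and spaces of functions of
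bounded $p$-variation, form interpolation scales.
\end{abstract}

\maketitle

\section{Introduction.}

The James tree space $JT$, constructed in \cite{J} and studied in
\cite{LS}, is a separable space which has non-separable dual and does
not contain $\ell_1$. Much is known about its infinite dimensional
subspaces; see \cite{FG} and, for recent results on both $JT$ and
$JT^*$, \cite{AGM}. This paper concerns the finite dimensional
structure of $JT^*$.

It is convenient to allow any tree and any exponent. By a \emph{tree}
we mean a partially ordered set $T$ in which the predecessors of each
element form a chain. A \emph{segment} is a set
$[s,t]=\{u:s\leq u\leq t\}$ with $s\leq t$. For a finitely supported
function $x$ on $T$ we write $x(S)=\sum_{t\in S}x(t)$ and
\begin{equation}\label{norm}
\|x\|_p=\sup\Big(\sum_{k}|x(S_k)|^p\Big)^{1/p},
\end{equation}
where $(S_k)_k$ runs over the finite families of pairwise disjoint
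segments. For $p=\infty$ we put $\|x\|_\infty=\sup_S|x(S)|$. The
completion is denoted by $J_p(T)$. Thus $J_2(\nn)$ is the James space
$J$, and the dyadic tree gives $JT=J_2(2^{<\nn})$. The analogue on
$[0,1]$ is Wiener's space $V_p$ of functions of bounded $p$-variation
vanishing at $0$. Throughout, $p'$ is the exponent conjugate to $p$.

D. P. Giesy and R. C. James \cite{GJ} showed that $c_0$ is finitely
representable in $J$. Hence $J$ and $JT$ have neither finite cotype nor
non-trivial type, and their duals have no non-trivial type. Only the
cotype of the duals is left to decide. For $J$ this was done in 1988 by
G. Pisier \cite{P88}, who proved that $J^*$ has cotype $2$ and the
Gordon--Lewis property. He also obtained cotype $\max\{2,p'\}$ for
$J_p(\nn)^*$, and treated the corresponding function spaces. These
results concern linearly ordered sets, and they lead to the following
question.

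\textit{Problem 1.} Does $JT^*$ have cotype $2$, or at least finite
cotype? Does it have the Gordon--Lewis property?

The second question concerns the dependence on $p$. J. Bergh and
J. Peetre \cite{BP} placed $V_p$ between two real interpolation spaces,
\[
(V_1,V_\infty)_{\theta,p}\subseteq V_p\subseteq
(V_1,V_\infty)_{\theta,\infty},\qquad 1/p=1-\theta;
\]
see also \cite{PX}. Consequently an operator which is bounded on $V_1$
and on $V_\infty$ maps $V_p$ into $V_q$ for every $q>p$. For the atomic
spaces $U^p$ of H. Koch and D. Tataru \cite{KT}, which are in duality
with spaces of bounded $p'$-variation, an interpolation inequality with
a logarithmic factor is proved in \cite{HHK}.

\textit{Problem 2.} Can the loss in the exponent be removed? Do the
spaces $J_p(T)$ and their continuous analogues form complex
interpolation scales?

We have not found an answer to either question in the literature. We
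show that both answers are positive.

\textit{Theorem A.} Let $T$ be a tree and $1<p<\infty$. Then $J_p(T)^*$
has cotype $\max\{2,p'\}$ and the Gordon--Lewis property, with
constants depending only on $p$. In particular $JT^*$ has cotype $2$,
with constant at most $29$.

The exponent is optimal for every infinite tree. We deduce it from a
two-sided square function estimate for all Rademacher averages in
$J_p(T)^*$ (Proposition \ref{khin}). We also obtain a Grothendieck
inequality for bilinear forms on $J_p(T)$.

\textit{Theorem B.} Let $1\leq p_0<p<p_1\leq\infty$ and
$1/p=(1-\theta)/p_0+\theta/p_1$.
\begin{enumerate}
\item If $1<p_0$ and $p_1<\infty$, then
$[J_{p_0}(T),J_{p_1}(T)]_\theta=J_p(T)$ for every tree $T$, and
$[U^{p_0},U^{p_1}]_\theta=U^p$, with equivalent norms.
\item Every operator which is bounded on $J_{p_0}(T)$ and on
$J_{p_1}(T)$ is bounded on $J_p(T)$. The same holds for the spaces
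$V_{p_0}$, $V_{p_1}$ and $V_p$.
\end{enumerate}

We now outline the proof. Its general scheme is the one known for
chains \cite{P88}. There an increasing change of variable turns a
function of bounded $p$-variation into a H\"older function, and by
Z. Ciesielski's theorem \cite{C} the Faber--Schauder expansion
identifies the H\"older space with $\ell_\infty$. On a tree both steps
need a replacement.

For the first step we use domination of the variation by a positive
measure, a tool employed in \cite{AAK} to study subspaces of $V_2$. The
measure cannot be obtained by accumulating the variation along each
branch, since its total mass would then be uncontrolled (Remark
\ref{branch}). It is built from the leaves instead, and on a finite
tree this gives
\[
\|x\|_p^p=\min\{\mu(T): |x(S)|^p\leq\mu(S)\text{ for all segments }S\}.
\]
The formula is a case of the weighted min--max theorem for chordal
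graphs \cite{F}, and we include its short proof.

The measure turns $T$ into a metric tree on which the primitive of $x$
is a H\"older function. The isomorphic type of such H\"older spaces is
covered by a theorem of C. Gartland on spaces of finite Nagata
dimension \cite{G}. We do not use that theorem, because we need
explicit operators which do not depend on the exponent. Let $\sigma_r$
move each point a distance $r$ towards the root, and let $A_r$ average
over this motion. Our substitute for the Faber--Schauder expansion is
the one-sided Calder\'on formula
\[
f=\frac12\sum_{j\in\mathbb Z}A_{2^j}\big(f-f\circ\sigma_{2^j}\big).
\]
Its value at a point involves only the path from that point to the
root, so branching does not enter the estimates. The formula factors
the identity through a space of continuous functions, which gives
Theorem A. Changing the weights of its terms gives Theorem B.

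\section{Preparatory work on trees.}
In the first subsection we collect notation and the standard facts that
we need. In the second we construct the dominating measures.

\subsection{Preliminaries.}
Scalars are real or complex, and they are complex whenever the complex
interpolation method is used. If $E$ is a Banach space, $c_{00}(T;E)$
denotes the finitely supported functions from $T$ to $E$. Formula
(\ref{norm}), with the norm of $E$ in place of the modulus, defines
$J_p(T;E)$. The maps $x\mapsto x(S)$ extend to the completion, and
(\ref{norm}) remains valid there. Hence an element is determined by its
values on segments, and $J_p(T;E)\subseteq J_q(T;E)$ contractively for
$p\leq q$.

In the scalar case $S^*$ denotes the functional $x\mapsto x(S)$. We
identify an $n$-tuple $(x_i)_{i=1}^n$ in $J_p(T)$ with an element of
$J_p(T;\ell_2^n)$, and write $\|(x_i)\|_p$ for its norm. With
$q=\min\{2,p\}$, Minkowski's inequality gives
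\begin{equation}\label{convex}
\|(x_i)\|_p\leq\Big(\sum_i\|x_i\|_p^q\Big)^{1/q}.
\end{equation}

Every subset of a tree is a tree in the induced order. The next lemma
reduces our estimates to finite trees.

\begin{lem}\label{restr}
If $F\subseteq T$ is finite, then extension by zero is an isometry of
$J_p(F;E)$ into $J_p(T;E)$ for all $1\leq p\leq\infty$.
\end{lem}
\begin{proof}
A segment of $T$ meets $F$ in a segment of $F$ or in the empty set.
Conversely, let $[a,b]$ and $[c,d]$ be segments of $T$ with endpoints
in $F$ which share a point $t$. Then $a$ and $c$ are comparable, say
$a\leq c$. Since $c\leq t\leq b$, the segments share the point
$c\in F$. So disjoint segments of $F$ are the traces of disjoint
segments of $T$.
\end{proof}

Let $(\ee_i)_i$ be independent uniform signs. A space has \emph{cotype}
$q$ with constant $C$ if
$(\sum_i\|z_i\|^q)^{1/q}\leq C\,\ex\|\sum_i\ee_iz_i\|$ for all finite
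sequences $(z_i)_i$. We use Khintchine's inequalities
\begin{equation}\label{scalar}
\|a\|_{\ell_2}\leq\sqrt2\;\ex\Big|\sum_i\ee_ia_i\Big|,\qquad
\Big(\ex\Big|\sum_i\ee_ia_i\Big|^q\Big)^{1/q}\leq B_q\|a\|_{\ell_2}
\quad(q<\infty).
\end{equation}
The constant $\sqrt2$ is valid over both fields \cite{LO}.

For an operator $u:X\to Y$, let $\pi_p(u)$ be its $p$-summing norm. Let
$\gamma_1(u)$ be the infimum of $\|a\|\|b\|$ over the factorizations
$ba$ of $u:X\to Y^{**}$ through an $L_1$-space. The
\emph{Gordon--Lewis constant} $\gl(X)$ is the least $C$ such that
$\gamma_1(u)\leq C\pi_1(u)$ for all $Y$ and $u$. The space $X$ has the
\emph{Gordon--Lewis property} if $\gl(X)<\infty$ \cite{GL}. We need two
standard facts (see \cite{P78} and \cite[Chapters 9 and 17]{DJT}).
\begin{enumerate}
\item[(G1)] $\gl(X)=\gl(X^*)$.
\item[(G2)] If $(X_\alpha)_\alpha$ is an upward directed family of
finite dimensional subspaces with dense union in $X$, then
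$\gamma_1(u)=\sup_\alpha\gamma_1(u|_{X_\alpha})$ for every $u$. Hence
$\gl(X)\leq\sup_\alpha\gl(X_\alpha)$.
\end{enumerate}

\subsection{Vectors dominated by measures.}
In this subsection $T$ is finite. All measures on $T$ are non-negative,
and we write $\mu(t)$ for $\mu(\{t\})$.

\begin{prop}\label{minmax}
Let $w$ be a non-negative function on the segments of $T$, and let $W$
be the maximum of $\sum_kw(S_k)$ over the families of disjoint
segments. Then there is a measure $\mu$ on $T$ such that $\mu(T)=W$ and
$w(S)\leq\mu(S)$ for every segment $S$.
\end{prop}
\begin{proof}
Let $T_t=\{u:u\geq t\}$, and let $W(t)$ be the same maximum taken over
the families contained in $T_t$. Put
\[
\mu(t)=W(t)-\sum_cW(c),
\]
where $c$ runs over the immediate successors of $t$. The sets $T_c$ are
disjoint subsets of $T_t$, so $\mu(t)\geq0$. By telescoping,
$\mu(T_t)=W(t)$. Summing over the minimal elements of $T$ gives
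$\mu(T)=W$.

Let $S=[s,t]$. The set $T_s\setminus S$ is closed upwards, so it is the
disjoint union of the sets $T_c$ over its minimal elements $c$.
Adjoining $S$ to optimal families in these sets, we get
\[
\mu(T_s)=W(s)\geq w(S)+\sum_cW(c)=w(S)+\mu(T_s\setminus S).\qedhere
\]
\end{proof}

\begin{defn}
Let $1<p<\infty$. A function $x:T\to E$ is $p$-dominated by $\mu$ if
$\|x(S)\|^p\leq\mu(S)$ for every segment $S$.
\end{defn}

If $x$ is $p$-dominated by $\mu$, then $\|x\|_p^p\leq\mu(T)$.
Conversely, Proposition \ref{minmax} applies to $w(S)=\|x(S)\|^p$.
Adding a small mass at each point, we obtain the following.

\begin{cor}\label{dom}
If $\|x\|_p<1$, then $x$ is $p$-dominated by a strictly positive
measure $\mu$ with $\mu(T)\leq1$.
\end{cor}

\begin{rem}\label{branch}
On a chain one may take for $\mu$ the increments of the function
$t\mapsto\|x\chi_{\{u\leq t\}}\|_p^p$. This choice fails on trees. Let
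$T$ consist of a root and $n$ immediate successors, and let $x$ equal
$1$ at the root and $n^{-1/2}$ elsewhere. Then $\|x\|_2\leq2$, while
the increments above, for $p=2$, add up to $2+2\sqrt n$.
\end{rem}

\section{A decomposition adapted to a measure.}
Throughout this section $T$ is a finite tree and $\mu$ is a strictly
positive measure on $T$ with $\mu(T)\leq1$. We first split a vector
into pieces indexed by the dyadic scales
$\dy=\{2^j:j\in\mathbb Z\}$, and then derive the factorization.

\subsection{Averages towards the root.}
We form a compact metric tree $K$ with root $o$ as follows. For each
$t\in T$ take an edge of length $\mu(t)$. Attach its initial point to
the terminal point of the edge of the immediate predecessor of $t$, or
to $o$ if $t$ is minimal.

For $b\in K$ and $s\geq0$, let $\sigma_sb$ be the point reached from
$b$ by moving a distance $s$ towards $o$, stopping on arrival at $o$.
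The map $(s,b)\mapsto\sigma_sb$ is continuous, and
$\sigma_s\sigma_r=\sigma_{s+r}$.

For $g\in C(K;E)$, let $\partial g(t)$ be the increment of $g$ along
the edge of $t$. If $S=[s,t]$ and $b$ is the terminal point of the edge
of $t$, then
\begin{equation}\label{incr}
(\partial g)(S)=g(b)-g(\sigma_{\mu(S)}b).
\end{equation}
For $x:T\to E$, let $f_x\in C(K;E)$ be the function which is affine on
each edge and satisfies $f_x(o)=0$ and $\partial f_x=x$. For $r>0$ we
define linear maps by
\[
D_rx=f_x-f_x\circ\sigma_r,\qquad
A_rg=\frac1r\int_0^rg\circ\sigma_s\,ds,\qquad
R_rg=\frac12\,\partial A_rg.
\]
Continuous functions always carry the supremum norm.

\begin{prop}\label{decomp}
Let $x:T\to E$, $g\in C(K;E)$ and $r>0$.
\begin{enumerate}
\item[(i)] $\|(R_rg)(S)\|\leq\min\{1,\mu(S)/r\}\,\|g\|$ for every
segment $S$.
\item[(ii)] If $x$ is $p$-dominated by $\mu$, then
$\|D_rx\|\leq3r^{1/p}$.
\item[(iii)] $x=\sum_{r\in\dy}R_rD_rx$.
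\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $h=\mu(S)$. By (\ref{incr}),
\[
(R_rg)(S)=\frac1{2r}\Big(\int_0^rg(\sigma_sb)\,ds
-\int_h^{h+r}g(\sigma_sb)\,ds\Big).
\]
The symmetric difference of the two intervals of integration has length
$2\min\{h,r\}$.

(ii) The path from $\sigma_rb$ to $b$ has length at most $r$. It
consists of the edges of at most one segment, together with at most two
parts of edges. The segment contributes at most $r^{1/p}$ to the
increment of $f_x$. A part of length $h$ of the edge of $t$ contributes
at most
\[
\frac h{\mu(t)}\,\mu(t)^{1/p}\leq h^{1/p}\leq r^{1/p}.
\]

(iii) Let $f=f_x$. Splitting $[0,2r]$ in half gives
$2A_{2r}f=A_rf+A_r(f\circ\sigma_r)$, that is,
\begin{equation}\label{tel}
A_rf-A_{2r}f=\tfrac12A_r(f-f\circ\sigma_r).
\end{equation}
Uniformly on $K$, we have $A_rf\to f$ as $r\to0$ and $A_rf\to f(o)=0$
as $r\to\infty$. We sum (\ref{tel}) over $r\in\dy$ and apply
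$\partial$.
\end{proof}

\begin{defn}
A family $(y_r)_{r\in\dy}$ of functions from $T$ to $E$ is
$\mu$-admissible if $\|y_r(S)\|\leq\min\{1,\mu(S)/r\}$ for all
$r\in\dy$ and all segments $S$.
\end{defn}

This condition involves no exponent. By Proposition \ref{decomp}, every
$x$ which is $p$-dominated by $\mu$ can be written as
\begin{equation}\label{atoms}
x=3\sum_{r\in\dy}r^{1/p}y_r,\qquad y_r=\tfrac13r^{-1/p}R_rD_rx,
\end{equation}
where $(y_r)_r$ is $\mu$-admissible. The next lemma is the converse.
For $1<q<\infty$ we set
\[
c_q=\frac1{1-2^{-1/q}}+\frac1{1-2^{-1/q'}}.
\]

\begin{lem}\label{synth}
Let $(y_r)_r$ be $\mu$-admissible, let $1<q<\infty$, and let
$(\lambda_r)_r$ be scalars with $|\lambda_r|\leq r^{1/q}$. Then
$\sum_r\lambda_ry_r$ converges absolutely and
$\|\sum_r\lambda_ry_r\|_q\leq c_q$.
\end{lem}
\begin{proof}
For a segment $S$ with $\mu(S)=h$ we have
\[
\sum_r|\lambda_r|\,\|y_r(S)\|\leq\sum_{r\leq h}r^{1/q}
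+h\sum_{r>h}r^{-1/q'}\leq c_qh^{1/q}.
\]
Taking singletons for $S$ shows that the series converges. The same
estimate shows that its sum, divided by $c_q$, is $q$-dominated by
$\mu$.
\end{proof}

\subsection{The factorization.}
Give $\dy$ the discrete topology. We identify the bounded continuous
scalar functions on $\dy\times K$ with $C(\Omega)$, where $\Omega$ is
the Stone--\v Cech compactification of $\dy\times K$.

\begin{prop}\label{factor}
Let $1<p<\infty$. There are linear maps $D:J_p(T)\to C(\Omega)$ and
$R:C(\Omega)\to J_p(T)$ with the following properties.
\begin{enumerate}
\item[(i)] $RD$ is the identity and $\|R\|\leq c_p$.
\item[(ii)] If $(x_i)_{i=1}^n$, regarded as an $\ell_2^n$-valued
function, is $p$-dominated by $\mu$, then
$(\sum_i|Dx_i|^2)^{1/2}\leq3$ on $\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
An element of $C(\Omega)$ is a bounded family $(g_r)_{r\in\dy}$ in
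$C(K)$. Put
\[
Dx=(r^{-1/p}D_rx)_{r\in\dy},\qquad
R\big((g_r)_r\big)=\sum_{r\in\dy}r^{1/p}R_rg_r.
\]
Since $\mu$ is strictly positive, every $x$ is a multiple of a vector
which is $p$-dominated by $\mu$. So $Dx$ is bounded, by Proposition
\ref{decomp}(ii). That estimate with $E=\ell_2^n$ also gives (ii).
Proposition \ref{decomp}(i) and Lemma \ref{synth} give $\|R\|\leq c_p$,
and Proposition \ref{decomp}(iii) gives $RDx=x$.
\end{proof}

The norm of $D$ is not controlled. The bound in (ii) will be enough,
because we choose $\mu$ after the vectors are given.

\section{On the local structure of $J_p(T)^*$.}
Here $T$ is an arbitrary tree and $1<p<\infty$. The first subsection
treats Rademacher averages and cotype. The second treats summing
operators and bilinear forms. Theorems \ref{cotype} and \ref{gl}
together form Theorem A.

\subsection{Rademacher averages.}
For $\xi_1,\dots,\xi_n\in J_p(T)^*$ we set
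\[
\|(\xi_i)\|_*=\sup\Big\{\Big|\sum_i\xi_i(x_i)\Big|:
\|(x_i)\|_p\leq1\Big\}.
\]
The following is the analogue of the Maurey--Khintchine inequalities
for Banach lattices.

\begin{prop}\label{khin}
For all $\xi_1,\dots,\xi_n\in J_p(T)^*$,
\[
\frac1{3\sqrt2\,c_p}\,\|(\xi_i)\|_*\leq
\ex\Big\|\sum_i\ee_i\xi_i\Big\|\leq B_{p'}\,\|(\xi_i)\|_*.
\]
\end{prop}
\begin{proof}
For the first inequality it suffices to consider $x_1,\dots,x_n$
supported in a finite set $F$ and satisfying $\|(x_i)\|_p<1$. By Lemma
\ref{restr}, we may regard $J_p(F)$ as a subspace of $J_p(T)$.
Corollary \ref{dom}, with $E=\ell_2^n$, gives a measure on $F$ which
$p$-dominates $(x_i)_i$. Let $D$ and $R$ be the corresponding maps of
Proposition \ref{factor}.

The functionals $\xi_i\circ R$ are measures on $\Omega$. Write them as
$\varphi_i\,d\nu$ with one positive measure $\nu$. By the
Cauchy--Schwarz inequality and (\ref{scalar}),
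\begin{align*}
\Big|\sum_i\xi_i(x_i)\Big|
&=\Big|\int\sum_i(Dx_i)\varphi_i\,d\nu\Big|
\leq3\int\Big(\sum_i|\varphi_i|^2\Big)^{1/2}d\nu\\
&\leq3\sqrt2\;\ex\Big\|\Big(\sum_i\ee_i\xi_i\Big)\circ R\Big\|
\leq3\sqrt2\,c_p\,\ex\Big\|\sum_i\ee_i\xi_i\Big\|.
\end{align*}

For the second inequality, assign to each choice of signs $\ee$ a
vector $z_\ee$ in the unit ball of $J_p(T)$, and put
$x_i=\ex(\ee_iz_\ee)$. If $S$ is a segment and $\|a\|_{\ell_2}\leq1$,
then H\"older's inequality and (\ref{scalar}) give
\[
\Big|\sum_ia_ix_i(S)\Big|
=\Big|\ex\Big(z_\ee(S)\sum_i\ee_ia_i\Big)\Big|
\leq B_{p'}\big(\ex|z_\ee(S)|^p\big)^{1/p}.
\]
We take the supremum over $a$ and add the $p$-th powers over a family
of disjoint segments. This yields $\|(x_i)\|_p\leq B_{p'}$. Therefore
\[
\Big|\ex\sum_i\ee_i\xi_i(z_\ee)\Big|=\Big|\sum_i\xi_i(x_i)\Big|
\leq B_{p'}\|(\xi_i)\|_*.
\]
The supremum of the left side over all choices of $(z_\ee)_\ee$ is
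$\ex\|\sum_i\ee_i\xi_i\|$.
\end{proof}

\begin{thm}\label{cotype}
The space $J_p(T)^*$ has cotype $\max\{2,p'\}$ with constant
$3\sqrt2\,c_p$. If $T$ is infinite, it has no smaller cotype.
\end{thm}
\begin{proof}
Let $q=\min\{2,p\}$, so that $q'=\max\{2,p'\}$. By (\ref{convex}) and
duality,
\[
\Big(\sum_i\|\xi_i\|^{q'}\Big)^{1/q'}\leq\|(\xi_i)\|_*,
\]
and Proposition \ref{khin} gives the first assertion.

If $t_1,\dots,t_n$ are distinct, then the functionals $\{t_i\}^*$ have
norm one. By H\"older's inequality, each of their signed sums has norm
at most $n^{1/p'}$. So no cotype below $p'$ is possible when $T$ is
infinite. No non-zero space has cotype below $2$.
\end{proof}

For $p=2$ the constant is $3\sqrt2\,(4+2\sqrt2)<29$.

\subsection{Summing operators and bilinear forms.}

\begin{lem}\label{summing}
Let $F$ be a finite tree. Then $\gamma_1(u)\leq3c_p\,\pi_p(u)$ for
every operator $u:J_p(F)^*\to Y$.
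\end{lem}
\begin{proof}
By homogeneity, it suffices to show that $\pi_p(u)<1$ implies
$\gamma_1(u)\leq3c_p$. For disjoint segments $(S_k)_k$ we have
\[
\sum_k\|uS_k^*\|^p\leq\pi_p(u)^p\sup_{\|x\|_p\leq1}\sum_k|x(S_k)|^p
\leq\pi_p(u)^p<1.
\]
We apply Proposition \ref{minmax} to $w(S)=\|uS^*\|^p$ and add a small
mass at each point. This gives a strictly positive measure $\mu$ with
$\mu(F)\leq1$ and $\|uS^*\|^p\leq\mu(S)$ for all $S$. Let $D$ and $R$
be the corresponding maps of Proposition \ref{factor}.

If $y^*\in Y^*$ and $\|y^*\|\leq1$, then
$|(u^*y^*)(S)|\leq\|uS^*\|$. Thus the vector $u^*y^*\in J_p(F)$ is
$p$-dominated by $\mu$. It follows that $\|Du^*\|\leq3$. Since
$u^*=R(Du^*)$, the operator $u^{**}=(Du^*)^*R^*$ factors through the
$L_1$-space $C(\Omega)^*$ with constant at most $3c_p$.
\end{proof}

\begin{thm}\label{gl}
The Gordon--Lewis constants of $J_p(T)$ and $J_p(T)^*$ are at most
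$3c_p$.
\end{thm}
\begin{proof}
Since $\pi_p\leq\pi_1$, Lemma \ref{summing} and (G1) give
$\gl(J_p(F))\leq3c_p$ for every finite $F\subseteq T$. Lemma
\ref{restr} and (G2) give the same bound for $J_p(T)$, and (G1) gives
it for the dual.
\end{proof}

\begin{rem}
Let $B$ be the closed span of the coordinate functionals in $JT^*$. By
\cite{LS}, $B^*=JT$ and $B$ fails the Radon--Nikod\'ym property. Hence
$B$ is a space with separable dual, cotype $2$ and the Gordon--Lewis
property which fails the Radon--Nikod\'ym property.
\end{rem}

The factorization also transfers Grothendieck's inequality. We use it
in the following form \cite[Chapter 5]{P86}: a bounded bilinear form
$\beta$ on $C(\Omega)\times C(\Omega')$ satisfies
\[
\Big|\sum_i\beta(g_i,g_i')\Big|\leq K_G\|\beta\|\,
\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|\,
\Big\|\Big(\sum_i|g_i'|^2\Big)^{1/2}\Big\|.
\]

\begin{cor}
For every operator $U:J_p(T)\to J_p(T)^*$ and all finite sequences
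$(x_i)_i$, $(y_i)_i$ in $J_p(T)$,
\begin{equation}\label{groth}
\Big|\sum_i(Ux_i)(y_i)\Big|\leq9c_p^2K_G\|U\|\,\|(x_i)\|_p\,\|(y_i)\|_p.
\end{equation}
If $p\geq2$, then $U$ factors through a Hilbert space.
\end{cor}
\begin{proof}
We may assume that both tuples are finitely supported and have norm
less than $1$. Corollary \ref{dom} and Proposition \ref{factor} give
maps $D,R$ for the first tuple and $D',R'$ for the second. We apply
Grothendieck's inequality to $\beta(g,g')=(URg)(R'g')$, with $g_i=Dx_i$
and $g_i'=D'y_i$. This gives (\ref{groth}).

Let $p\geq2$, and suppose that
$\sum_j|\xi(z_j)|^2\leq\sum_i|\xi(x_i)|^2$ for all $\xi\in J_p(T)^*$.
Taking $\xi=S^*$ shows that $\|(z_j)\|_p\leq\|(x_i)\|_p$. By
(\ref{groth}) and (\ref{convex}),
\[
\Big(\sum_j\|Uz_j\|^2\Big)^{1/2}\leq
9c_p^2K_G\|U\|\Big(\sum_i\|x_i\|_p^2\Big)^{1/2}.
\]
This implication characterizes the operators which factor through a
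Hilbert space \cite[Chapter 2]{P86}.
\end{proof}

\section{On the interpolation of variation spaces.}
This section contains the proof of Theorem B. The complex method is
treated first, and the exponents $1$ and $\infty$ are added in the
second subsection. Throughout, $p_0<p<p_1$ and
$1/p=(1-\theta)/p_0+\theta/p_1$.

We recall the continuous spaces. For $1\leq q\leq\infty$, the space
$V_q$ consists of the functions $f$ on $[0,1]$ with $f(0)=0$ and
\[
\|f\|_{V_q}=\sup_{t_0<\dots<t_m}
\big\|\big(f(t_k)-f(t_{k-1})\big)_{k=1}^m\big\|_{\ell_q}<\infty.
\]
Let $V_q^0$ be the closure in $V_q$ of the continuous piecewise affine
functions.

Fix a Hilbert space $H$. A \emph{$q$-atom} is a function
$\sum_{k=1}^m\phi_k\chi_{[t_{k-1},t_k)}$ on $\mathbb R$, where
$-\infty<t_0<\dots<t_m\leq\infty$, $\phi_k\in H$ and
$\sum_k\|\phi_k\|^q\leq1$. The space $U^q$ consists of the sums
$\sum_j\lambda_ja_j$ of $q$-atoms $a_j$ with
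$\sum_j|\lambda_j|<\infty$. Its norm is the infimum of
$\sum_j|\lambda_j|$ over all such representations.

\subsection{The complex method.}
We use the following facts from \cite[Chapters 4 and 5]{BL}. If
$X_0\subseteq X_1$, then $X_0$ is dense in $[X_0,X_1]_\theta$. If in
addition $X_0$ is reflexive and dense in $X_1$, then
$[X_0,X_1]_\theta^*=[X_0^*,X_1^*]_\theta$. Finally,
$[\ell_{p_0}^m(E),\ell_{p_1}^m(E)]_\theta=\ell_p^m(E)$ isometrically.
We write $\|\cdot\|_{[\theta]}$ for the interpolation norm.

\begin{thm}\label{complex}
Let $1<p_0<p_1<\infty$. For every tree $T$ and every Banach space $E$
we have $[J_{p_0}(T;E),J_{p_1}(T;E)]_\theta=J_p(T;E)$, and
\[
\|x\|_p\leq\|x\|_{[\theta]}\leq3\max\{c_{p_0},c_{p_1}\}\,\|x\|_p.
\]
\end{thm}
\begin{proof}
Since $c_{00}(T;E)$ is dense in both spaces, we may assume that $x$ has
finite support $F$. For disjoint segments $S_1,\dots,S_m$, the map
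$x\mapsto(x(S_k))_k$ is a contraction from $J_q(T;E)$ to $\ell_q^m(E)$
for every $q$. Interpolating these maps gives the first inequality.

For the second, let $\|x\|_p<1$. Take the measure $\mu$ on $F$ given by
Corollary \ref{dom} and the representation (\ref{atoms}). For
$0\leq\operatorname{Re}z\leq1$ define
\[
\Phi(z)=3\sum_{r\in\dy}r^{(1-z)/p_0+z/p_1}\,y_r.
\]
We have $\|y_r(t)\|\leq\min\{1,1/r\}$, and the real part of the
exponent stays in $[1/p_1,1/p_0]\subset(0,1)$. So the series converges
uniformly in $E^F$. Its sum is bounded and continuous on the strip, and
analytic in the interior.

We have $\Phi(\theta)=x$. By Lemmas \ref{synth} and \ref{restr},
$\|\Phi(z)\|_{p_j}\leq3c_{p_j}$ on the line $\operatorname{Re}z=j$, for
$j=0,1$. Multiplying $\Phi$ by $e^{\eta(z-\theta)^2}$ and letting
$\eta\downarrow0$, we obtain
$\|x\|_{[\theta]}\leq3\max\{c_{p_0},c_{p_1}\}$.
\end{proof}

\begin{cor}
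Let $1<p_0<p_1<\infty$. Then $[V_{p_0}^0,V_{p_1}^0]_\theta=V_p^0$ and
$[U^{p_0},U^{p_1}]_\theta=U^p$, with equivalent norms.
\end{cor}
\begin{proof}
Let $f$ be continuous and affine between the points
$0=t_0<\dots<t_m=1$. By convexity, its $q$-variation can be computed on
these points. So, for all $q$ at once, passing to increments identifies
the space of such functions isometrically with $J_q(F)$, where $F$ is
the chain $\{1,\dots,m\}$. Theorem \ref{complex} gives
$\|f\|_{[\theta]}\leq C\|f\|_{V_p}$ with $C$ independent of the points.
The inequality $\|f\|_{V_p}\leq\|f\|_{[\theta]}$ follows as before, and
density gives the first assertion.

For the second, fix $-\infty<t_0<\dots<t_m\leq\infty$ and let
\[
Pu=\sum_{k=1}^mu(t_{k-1})\chi_{[t_{k-1},t_k)}.
\]
The map $P$ sends each $q$-atom to a $q$-atom whose jumps lie among the
points $t_k$. So $P$ is a contractive projection on every $U^q$, and
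the unit ball of its range is the closed convex hull of these atoms. By
the bipolar theorem, $PU^q$ is isometric to $J_{q'}(F;H^*)^*$, under an
identification which does not depend on $q$.

These spaces are reflexive. Theorem \ref{complex} and duality therefore
give $[PU^{p_0},PU^{p_1}]_\theta=PU^p$, with constants independent of
the points $t_k$. Since $P$ is a contractive projection on both
endpoint spaces, the left side is an isometric subspace of
$[U^{p_0},U^{p_1}]_\theta$. Thus the two norms are uniformly equivalent
on the linear span of the atoms, which is dense in both spaces.
\end{proof}

\begin{rem}
Theorem \ref{complex} fails for $(p_0,p_1)=(1,\infty)$. For a finite
chain $F$, summation by parts identifies the dual of the couple
$(J_1(F),J_\infty(F))$ with $(J_\infty(F),J_1(F))$, up to absolute
constants. So $[J_1(F),J_\infty(F)]_{1/2}$ is uniformly isomorphic to
its dual. The spaces $J_2(F)$ are not uniformly isomorphic to their
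duals, by \cite{GJ} and Theorem \ref{cotype}.
\end{rem}

\subsection{The endpoints.}
In view of the last remark, the endpoints require another argument. We
use a maximal estimate in the spirit of V. I. Ovchinnikov's method
\cite{O}. Moduli and suprema in $\ell_q^m$ are taken coordinatewise,
and we put $c_1=c_\infty=1$.

\begin{lem}\label{maximal}
Let $F$ be a finite tree, let $\mu$ be a strictly positive measure with
$\mu(F)\leq1$, and let $(y_r)_r$ be a scalar $\mu$-admissible family.
Then for $1\leq q\leq\infty$ and every operator $Q:J_q(F)\to\ell_q^m$,
\[
\Big\|\sup_{r\in\dy}r^{1/q}|Qy_r|\Big\|_{\ell_q}\leq c_q\|Q\|.
\]
\end{lem}
\begin{proof}
For $q=\infty$ this follows from $\|y_r\|_\infty\leq1$.

For $q=1$ we have $r|y_r(t)|\leq\mu(t)$ for all $t\in F$. Hence
$r|Qy_r|\leq\sum_t\mu(t)|Q\chi_{\{t\}}|$ for every $r$, and the right
side has $\ell_1$-norm at most $\|Q\|$.

Let $1<q<\infty$ and let $\dy_0\subset\dy$ be finite. For scalars
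$(a_r)_{r\in\dy_0}$, Jensen's inequality gives
$\max_r|a_r|^q\leq\ex|\sum_r\ee_ra_r|^q$. We apply this in each
coordinate and use Lemma \ref{synth}:
\[
\Big\|\max_{r\in\dy_0}r^{1/q}|Qy_r|\Big\|_{\ell_q}^q
\leq\ex\Big\|Q\sum_{r\in\dy_0}\ee_rr^{1/q}y_r\Big\|_{\ell_q}^q
\leq c_q^q\|Q\|^q.
\]
It remains to let $\dy_0$ increase to $\dy$.
\end{proof}

The spaces $V_q$ are not separable, so a density argument does not
reach them. We prove their version of the decomposition directly.

\begin{lem}\label{wiener}
Let $1<p<\infty$ and $\|f\|_{V_p}\leq1$. There are functions
$y_r\in V_1$, $r\in\dy$, with the following properties.
\begin{enumerate}
\item[(i)] $f=3\sum_rr^{1/p}y_r$, and the series converges absolutely
in $V_q$ for every $q>p$.
\item[(ii)] The inequality of Lemma \ref{maximal} holds for all
$1\leq q\leq\infty$ and all operators $Q:V_q\to\ell_q^m$.
\end{enumerate}
\end{lem}
\begin{proof}
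Let $\varphi(t)$ be the $p$-th power of the $p$-variation of $f$ on
$[0,t]$. Then $\varphi:[0,1]\to[0,1]$ is non-decreasing,
$\varphi(0)=0$, and $|f(b)-f(a)|^p\leq\varphi(b)-\varphi(a)$ for $a<b$.
Thus $f=h\circ\varphi$, where $h$ is $1/p$-H\"older with constant $1$
on the range of $\varphi$.

Extend $h$ by continuity to the closure of this range, affinely across
the gaps, and as a constant on $[\varphi(1),1]$. As in Proposition
\ref{decomp}(ii), the extension has H\"older constant at most $3$. With
$K=[0,1]$ and $o=0$, put
\[
h_r=\tfrac16r^{-1/p}A_r(h-h\circ\sigma_r),\qquad y_r=h_r\circ\varphi.
\]
Then $h_r(0)=0$, and the computation in Proposition \ref{decomp}(i)
gives
\begin{equation}\label{hr}
|h_r(v)-h_r(u)|\leq\min\{1,|v-u|/r\}.
\end{equation}

By (\ref{tel}), $f=3\sum_rr^{1/p}y_r$ pointwise. By (\ref{hr}),
$\|y_r\|_{V_q}\leq\min\{r^{-1/q},r^{-1}\}$. This proves (i), and also
(ii) for $q=\infty$.

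For $1<q<\infty$, the sum in Lemma \ref{synth} shows that every finite
sum $\sum_r\pm r^{1/q}h_r$ is $1/q$-H\"older with constant $c_q$. So
$\|\sum_r\pm r^{1/q}y_r\|_{V_q}\leq c_q$, and the proof of Lemma
\ref{maximal} applies.

For $q=1$, define a contraction $I:L_1[0,1]\to V_1$ by
$I\psi(t)=\int_0^{\varphi(t)}\psi$. By (\ref{hr}), $ry_r=I\psi_r$ with
$|\psi_r|\leq1$. The operator $QI:L_1\to\ell_1^m$ has the form
$\psi\mapsto(\int\psi w_k)_{k=1}^m$, where $\sum_k|w_k|\leq\|Q\|$
almost everywhere. Therefore $r|Qy_r|\leq(\int|w_k|)_{k=1}^m$ for every
$r$, and this vector has $\ell_1$-norm at most $\|Q\|$.
\end{proof}

We can now prove the second part of Theorem B.

\begin{thm}
Let $1\leq p_0<p<p_1\leq\infty$. Let $(X_q)_q$ be either the scale
$(J_q(T))_q$ of a tree $T$ or the scale $(V_q)_q$. Let $U$ be an
operator on $X_{p_1}$ of norm $M_1$ which restricts to an operator on
$X_{p_0}$ of norm $M_0$. Then $U$ maps $X_p$ into itself with norm at
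most $CM_0^{1-\theta}M_1^\theta$, where $C$ depends only on $p_0$, $p$
and $p_1$.
\end{thm}
\begin{proof}
Let $x\in X_p$ have norm less than $1$. In the case of a tree we may
assume that $x$ is finitely supported, so that
$Ux\in X_{p_0}\subseteq X_p$. Write $x=3\sum_rr^{1/p}y_r$, using
Corollary \ref{dom} and (\ref{atoms}) for a tree, and Lemma
\ref{wiener} for $V_p$.

Fix $m$ disjoint segments, or $m$ consecutive subintervals of $[0,1]$.
Let $Qz$ be the vector of the sums of $Uz$ over these segments, or of
its increments over these intervals. Then $Q:X_{p_j}\to\ell_{p_j}^m$
has norm at most $M_j$, for $j=0,1$. By Lemma \ref{maximal} or Lemma
\ref{wiener}, the vectors
\[
a=\sup_rr^{1/p_0}|Qy_r|,\qquad b=\sup_rr^{1/p_1}|Qy_r|
\]
satisfy $\|a\|_{\ell_{p_0}}\leq c_{p_0}M_0$ and
$\|b\|_{\ell_{p_1}}\leq c_{p_1}M_1$.

The series for $x$ converges in $X_{p_1}$, so we may apply $Q$ term by
term. With $\delta=1/p_0-1/p_1$, we get for each $k$
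\[
|(Qx)_k|\leq3\sum_{r\in\dy}
\min\{r^{-\theta\delta}a_k,\;r^{(1-\theta)\delta}b_k\}
\leq C'a_k^{1-\theta}b_k^\theta.
\]
The last step is trivial if $a_kb_k=0$. Otherwise we split the sum at
$r^\delta=a_k/b_k$ into two geometric series. H\"older's inequality now
gives
\[
\|Qx\|_{\ell_p}\leq C'(c_{p_0}M_0)^{1-\theta}(c_{p_1}M_1)^\theta.
\]
The supremum of the left side over all the families of segments or
intervals is the norm of $Ux$ in $X_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} D. Apatsidis, S. A. Argyros and V. Kanellopoulos,
\emph{Hausdorff measures and functions of bounded quadratic variation},
arXiv preprint (2009).

\bibitem{AGM} S. A. Argyros, M. Gonz\'alez and P. Motakis,
\emph{Embedding $\ell_2$ and $J$ into subspaces of $JT$ and $JT^*$},
arXiv:2603.17886.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces.
An Introduction}, Springer, 1976.

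\bibitem{BP} J. Bergh and J. Peetre, \emph{On the spaces $V_p$
$(0<p\leq\infty)$}, Boll. Un. Mat. Ital. (4) \textbf{10} (1974),
632--648.

\bibitem{C} Z. Ciesielski, \emph{On the isomorphisms of the spaces
$H_\alpha$ and $m$}, Bull. Acad. Polon. Sci. \textbf{8} (1960),
217--222.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely
Summing Operators}, Cambridge University Press, 1995.

\bibitem{FG} H. Fetter and B. Gamboa de Buen, \emph{The James Forest},
Cambridge University Press, 1997.

\bibitem{F} A. Frank, \emph{Some polynomial algorithms for certain
graphs and hypergraphs}, Proc. Fifth British Combinatorial Conference,
Congr. Numer. \textbf{15} (1976), 211--226.

\bibitem{G} C. Gartland, \emph{Hyperbolic metric spaces and stochastic
embeddings}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{GJ} D. P. Giesy and R. C. James, \emph{Uniformly
non-$\ell^{(1)}$ and $B$-convex Banach spaces}, Studia Math.
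\textbf{48} (1973), 61--69.

\bibitem{GL} Y. Gordon and D. R. Lewis, \emph{Absolutely summing
operators and local unconditional structures}, Acta Math. \textbf{133}
(1974), 27--48.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and
scattering for the KP-II equation in a critical space}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{J} R. C. James, \emph{A separable somewhat reflexive Banach
space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80}
(1974), 738--743.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for
principally normal pseudodifferential operators}, Comm. Pure Appl.
Math. \textbf{58} (2005), 217--284.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, \emph{On the best
constant in the Khinchin--Kahane inequality}, Studia Math. \textbf{109}
(1994), 101--104.

\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of
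separable spaces which do not contain $\ell_1$ and whose duals are
non-separable}, Studia Math. \textbf{54} (1975), 81--105.

\bibitem{O} V. I. Ovchinnikov, \emph{The method of orbits in
interpolation theory}, Math. Rep. \textbf{1} (1984), 349--515.

\bibitem{P78} G. Pisier, \emph{Some results on Banach spaces without
local unconditional structure}, Compositio Math. \textbf{37} (1978),
3--19.

\bibitem{P86} G. Pisier, \emph{Factorization of Linear Operators and
Geometry of Banach Spaces}, CBMS Regional Conf. Ser. in Math.
\textbf{60}, Amer. Math. Soc., 1986.

\bibitem{P88} G. Pisier, \emph{The dual $J^*$ of the James space has
cotype $2$ and the Gordon--Lewis property}, Math. Proc. Cambridge
Philos. Soc. \textbf{103} (1988), 323--331.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Random series in the real
interpolation spaces between the spaces $v_p$}, Lecture Notes in Math.
\textbf{1267}, Springer, 1987, 185--209.

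\end{thebibliography}

\end{document}
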